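\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Heis}{\mathbb H}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Automatic continuity for groups of contact homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every homomorphism from the group of contact homeomorphisms of a closed contact manifold to a separable topological group is continuous.
More generally, this holds for every closed group of homeomorphisms that contains the contactomorphisms contact isotopic to the identity.
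In particular, the abstract structure of such a group determines its topology.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{RS} Rosendal and Solecki showed that the topology of certain large transformation groups is dictated by their algebra.
A topological group has the \textit{automatic continuity property} if all of its homomorphisms to separable topological groups are continuous.
This was proved for the homeomorphism group of the circle in \cite{RS}, for compact surfaces by Rosendal \cite{Rosendal}, and for all compact manifolds by Mann \cite{Mann}.
A related result for homomorphisms between diffeomorphism groups is due to Hurtado \cite{Hurtado}.

Does the property persist when the homeomorphisms have to respect a geometric structure?
In $C^0$-symplectic topology it can fail.
The uniform closure of the Hamiltonian group of $S^2$ is not perfect \cite{CGHS}, so it has a non-trivial homomorphism to the circle.
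This homomorphism vanishes on the Hamiltonian group, which is dense and perfect \cite{Banyaga}, and is therefore discontinuous.

Here we answer the question in the contact case.
Throughout, $(M,\xi)$ is a closed connected contact manifold of dimension $2n+1\geq 3$.
We write $\Cont(M,\xi)$ for its group of contactomorphisms and $\Cont_0(M,\xi)$ for the identity component.
The elements of the closure $\overline{\Cont}(M,\xi)\subset\Homeo(M)$ are called \textit{contact homeomorphisms}.
By the $C^0$-rigidity theorem, see \cite{MS}, the only diffeomorphisms among them are the contactomorphisms.
Groups of contact homeomorphisms have been studied for instance in \cite{SS}.
To our knowledge, automatic continuity has not been decided for any $(M,\xi)$.

\begin{theorem}\label{thm_main}
The groups $\overline{\Cont}(M,\xi)$ and $\overline{\Cont_0}(M,\xi)$ have the automatic continuity property.
\end{theorem}

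\begin{remark}
\begin{enumerate}
\item There is no assumption on $\xi$. It may be tight or overtwisted, orderable or not, and it need not be coorientable.
\item We make no claim about the group of smooth contactomorphisms with its $C^\infty$-topology.
\end{enumerate}
\end{remark}

Theorem \ref{thm_main} is a special case of a stronger statement.
A subset $W$ of a group is \textit{countably syndetic} if countably many left translates of $W$ cover the group.
Following \cite{RS}, a topological group is \textit{Steinhaus} if there is an exponent $\nu$ such that $W^\nu$ is a neighbourhood of the identity for every symmetric countably syndetic subset $W$.

\begin{theorem}\label{thm_steinhaus}
Every closed subgroup $G\subset\Homeo(M)$ that contains $\Cont_0(M,\xi)$ is Steinhaus, with an exponent depending only on $(M,\xi)$.
In particular $G$ has the automatic continuity property.
\end{theorem}

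Besides the groups of Theorem \ref{thm_main}, this covers the closure of $\mathrm{Diff}_0(M)$ and the closure of any group generated by $\Cont_0(M,\xi)$ and an arbitrary set of homeomorphisms.
The case $G=\Homeo(M)$ is Mann's theorem for $M$.

\begin{corollary}\label{cor}
Let $G$ be as in Theorem \ref{thm_steinhaus}.
\begin{enumerate}[label=(\roman*)]
\item The uniform topology is the only Polish group topology on $G$.
\item Every subgroup of countable index in $G$ is open.
\item Every action of $G$ by homeomorphisms of a compact metrizable space is continuous, and every unitary representation of $G$ on a separable Hilbert space is strongly continuous.
\end{enumerate}
\end{corollary}

\subsection*{Outline of the proof of Theorem \ref{thm_steinhaus}}
Contact dilations contract a Darboux ball to a point and displace an annulus from all of its iterates.
Together with Anderson's commutator trick \cite{Anderson} and the diagonal argument of Rosendal and Mann \cite{Rosendal,Mann}, this shows that $W^{12}$ contains every element of $G$ supported in a disjoint union of small balls.
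It remains to write each element close to the identity as a bounded product of such elements.
For $\Homeo(M)$ this follows from the Edwards--Kirby theorem \cite{EK}, which does not respect a contact structure.
In the contact setting, Courte and Massot \cite{CM} and Hedicke and Shelukhin \cite{HS} split $C^0$-small contact isotopies into pieces that can be contracted towards the skeleton of a page of an open book.
These decompositions do not come with $C^0$-bounds on the factors, so they do not pass to uniform limits.

We use local contractions instead.
Conjugating $h$ by a dilation with factor $R$ divides its displacement by $R$.
We glue such conjugates, with varying centres, by an alternating product whose length does not depend on $R$.
This halves the displacement of $h$ on any given compact subset of a chart, and iteration makes $h$ the identity there.
The alternating products are a version in many directions of the furling construction of Edwards and Siebenmann, see \cite{Siebenmann}.
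Gaining control by rescaling goes back to the torus trick \cite{EK}, and the subdivision into small steps is in the spirit of Gromov's microflexibility \cite{Gromov}.

\section{Background}

\subsection{Homeomorphism groups and the Steinhaus property}

Fix a Riemannian distance $d_M$ on $M$.
With the topology of uniform convergence, $\Homeo(M)$ is a Polish group, and so are its closed subgroups.
If a sequence of homeomorphisms and the sequence of their inverses both converge uniformly, then the limit is a homeomorphism.

From now on $G$ is a closed subgroup containing $\Cont_0(M,\xi)$.
The \textit{support} of a homeomorphism is the closure of the set of points it moves.
For $U\subset M$ open, $G(U)$ denotes the group of elements of $G$ with support contained in $U$.
We write $[a,b]=aba^{-1}b^{-1}$.
We will use the following criterion, \cite[Proposition 2]{RS}.

\begin{theorem}\label{thm_RS}
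Every homomorphism from a Steinhaus topological group to a separable topological group is continuous.
\end{theorem}

\subsection{The Heisenberg group}

Let $\omega$ be the standard symplectic form on $\R^{2n}$, and let $\Heis=\R^{2n}\times\R$ with the group law and contact form
$$(u,z)(u',z')=\left(u+u',\,z+z'-\tfrac12\omega(u,u')\right),\qquad \alpha=dz+\tfrac12\omega(u,du).$$
Left translations are affine maps of $\R^{2n+1}$ that preserve $\alpha$ and $\partial_z$.
The \textit{dilations} $\Delta_\lambda(u,z)=(\lambda u,\lambda^2z)$ are group automorphisms with $\Delta_\lambda^*\alpha=\lambda^2\alpha$.

A curve tangent to $\ker\alpha$ is called horizontal, and its length is the Euclidean length of its projection to $\R^{2n}$.
The resulting Carnot--Carath\'eodory distance $d$ is left invariant, proper and geodesic, and it induces the usual topology, see \cite{Montgomery}.
The dilation $\Delta_\lambda$ multiplies $d$ by $\lambda$.
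We write $B(p,r)$ for the open ball and $N_r(A)$ for the closed $r$-neighbourhood of a set $A$ with respect to $d$.

Fix a maximal subset $P\subset\Heis$ whose points have mutual distance at least $1$.
The balls $B(a,1)$, $a\in P$, cover $\Heis$.
Comparing volumes bounds the number of points of $P$ in any ball of radius $10$.
A greedy colouring therefore gives a partition
$$P=P_1\sqcup\dots\sqcup P_m,$$
with $m$ depending only on $n$, such that distinct points of the same colour have distance at least $10$.

\subsection{Charts and contact isotopies}\label{sec_charts}

By a \textit{chart} we mean a contact embedding $(\Heis,\ker\alpha)\to(M,\xi)$, and we identify $\Heis$ with its image.
Every point lies in a chart.
Indeed, take Darboux coordinates centred at the point, and cut off the Hamiltonian of $\Delta_{e^t}$ to obtain a contact flow $\psi_t$ of $M$.
Then $\psi_t\circ\Delta_{e^{-t}}$ is independent of $t$ on each compact subset of $\Heis$ once $t$ is large, and the limit is a chart.

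We need two standard facts.
The first follows by cutting off a contact Hamiltonian \cite[Sections 2.3 and 2.6]{Geiges}, and the second is the smooth fragmentation lemma \cite{Banyaga,Rybicki}.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Let $e_\sigma\colon U\to V$, $\sigma\in[0,1]$, be a smooth family of contact embeddings between open subsets of a chart, with $e_0$ the inclusion, and let $K\subset U$ be compact.
Then some contact isotopy with compact support in $V$ agrees with $e_\sigma$ on $K$.
\item\label{C2} Given an open cover of a chart, the endpoint of a compactly supported contact isotopy of the chart is a finite product of elements of $\Cont_0(M,\xi)$, each supported in a member of the cover.
\end{enumerate}

A \textit{multiball} is a finite union of pairwise disjoint balls $B(p,r)$ in one chart.
A \textit{reduction} of a multiball $V$ is a multiball consisting of exactly one ball inside each ball of $V$.
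An element of $G(V)$ preserves each ball of $V$, since balls are connected and it fixes a point in each of them.

We can contract each ball towards its centre and then left translate along a path in the ball.
Applying \ref{C1} to this motion gives the following.

\begin{enumerate}[label=(C\arabic*),resume]
\item\label{C3} If $V'$ is a reduction of $V$ and $K\subset V$ is compact, then some element of $\Cont_0(M,\xi)$ supported in $V$ maps $K$ into $V'$.
\end{enumerate}

\section{Proofs}

\subsection{Contracting and displacing supports}

\begin{lemma}\label{lem_local}
Let $k\in\Homeo(M)$ be supported in a chart.
If every point of $M$ has a neighbourhood on which $k$ agrees with an element of $G$, then $k\in G$.
\end{lemma}

\begin{proof}
Suppose that $k$ agrees with $g\in G$ on an open set $U$.
For $c\in\Cont_0(M,\xi)$ supported in $U$ we have $kck^{-1}=gcg^{-1}\in G$.
By \ref{C2}, it follows that $kck^{-1}\in G$ whenever $c$ is the endpoint of a compactly supported contact isotopy of the chart.

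By \ref{C1} there are such elements $c_j$ that agree with $\Delta_{1/j}$ on the support of $k$.
The supports of the maps $c_jk^{-1}c_j^{-1}$ shrink to a point, so these maps tend to the identity.
Hence $k$ is the limit of the elements $(kc_jk^{-1})c_j^{-1}$ of the closed group $G$.
\end{proof}

\begin{lemma}\label{lem_commutator}
If $V$ is a multiball, then every $f\in G(V)$ is a commutator of two elements of $G(V)$.
\end{lemma}

\begin{proof}
In each ball $B(p,r)$ of $V$ choose a ball contained in the annulus $\{r/4<d(p,\cdot)<r/2\}$.
These balls form a reduction $V'$.
By \ref{C3} we may conjugate $f$ within $G(V)$ and assume that $f\in G(V')$.

By \ref{C1} there is $c\in G(V)$ that agrees on each $B(p,r/2)$ with the dilation by $1/2$ centred at $p$.
The multiballs $c^j(V')$, $j\geq0$, are pairwise disjoint and the radii of their balls tend to zero.
Therefore $a=\prod_{j\geq0}c^jfc^{-j}$ converges and lies in $G(V)$.
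It satisfies $f=a\,(cac^{-1})^{-1}=[a,c]$.
\end{proof}

\subsection{Halving the displacement}

Let $X$ be a subset of a chart.
We call $h\in\Homeo(M)$ \textit{$\delta$-small on $X$} if, for all $p\in X$, both $h(p)$ and $h^{-1}(p)$ lie in the chart at $d$-distance at most $\delta$ from $p$.

\begin{lemma}\label{lem_halving}
There are constants $\kappa,C>0$, depending only on $n$, with the following property.
Let $A$ be a compact subset of a chart, let $0<\delta\leq\kappa r$, and let $h\in G$ be $\delta$-small on $N_r(A)$.
Then there is $k\in G$ such that
\begin{enumerate}[label=(\alph*)]
\item $k$ is supported in $N_r(A)$ and is $C\delta$-small there,
\item $hk$ is $\delta/2$-small on $A$,
\item $k(p)=p$ whenever $h$ is the identity on $B(p,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: Alternating products.}
Let $N$ be a positive integer, to be fixed in Step 2, and let $I=\{0,\frac12,1,\dots,N\}$.
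For a map $F$ from $I$ to a group put
$$\Pi F=F\left(\tfrac12\right)F(1)^{-1}F\left(\tfrac32\right)F(2)^{-1}\cdots F(N-1)^{-1}F\left(N-\tfrac12\right).$$
This product telescopes in two cases:
\begin{align}
\Pi F&=F(0)&&\text{if }F\left(j+\tfrac12\right)=F(j)\text{ for }j=0,\dots,N-1,\label{eq_left}\\
\Pi F&=F(N)&&\text{if }F\left(j+\tfrac12\right)=F(j+1)\text{ for }j=0,\dots,N-1.\label{eq_right}
\end{align}
For a map $F$ on $I^m$ define $\Pi F$ by applying this operation to the last index, then to the one before it, and so on.
The result is a word of length
$$\Lambda=(2N-1)^m$$
in the elements $F(J)^{\pm1}$, $J\in I^m$.

Suppose that the hypothesis of \eqref{eq_left} holds in the $i$-th index, for all values of the other indices.
It is preserved by the operations in the later indices.
Hence $\Pi F$ equals the alternating product, over the other $m-1$ indices, of the restriction of $F$ to $J_i=0$.
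The same is true for \eqref{eq_right} and the restriction to $J_i=N$.

\textit{Step 2: Interpolating between dilations.}
For $\theta=(a,s)\in\Heis\times[0,\infty)$ let
$$S_\theta(p)=a\cdot\Delta_{e^s}(a^{-1}p).$$
This contactomorphism fixes $a$, multiplies distances by $e^s$, and is the identity if $s=0$.
Fix a smooth function $\chi\colon\Heis\to[0,1]$ that equals $1$ on $B(0,2)$ and is supported in $B(0,3)$.
Let $\varphi\colon\Heis\to[0,\infty)$ be any $1$-Lipschitz function and write $\theta(a)=(a,\varphi(a))$.

Fix $x\in\Heis$.
For each colour $i$ there is at most one point of $P_i$ in $B(x,5)$.
If there is one, call it $a_i^x$ and put $\chi_i^x(p)=\chi((a_i^x)^{-1}p)$.
Otherwise put $a_i^x=x$ and $\chi_i^x=0$.
For $t\in[0,1]^m$ define $\Theta^x(t)=\theta_m$ by the successive convex combinations in $\R^{2n+2}$
\begin{equation}\label{eq_theta}
\theta_0=\theta(x),\qquad\theta_i=(1-t_i)\,\theta_{i-1}+t_i\,\theta(a_i^x).
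\end{equation}
For $J\in I^m$ let $\tau_J^x\colon\Heis\to[0,1]^m$ be the map whose $i$-th component is
$$\frac jN\ \text{ if }J_i=j,\qquad\frac{j+\chi_i^x}N\ \text{ if }J_i=j+\tfrac12,$$
where $j$ is an integer.
We obtain smooth maps
$$b_J^x(p)=S_{\Theta^x(\tau_J^x(p))}(p).$$

We compare $b=b_J^x$ with the single dilation $S=S_{(a,s)}$, where $(a,s)=\Theta^x(\tau_J^x(x))$.
Choose $C_0$ such that $B(0,C_0)$ contains the convex hull of $B(0,5)$.
Since left translations are affine, we have
\begin{equation}\label{eq_range}
d(a,x)\leq C_0,\qquad\inf_{B(x,5)}\varphi\leq s\leq\sup_{B(x,5)}\varphi.
\end{equation}
The construction commutes with left translations, so for the next estimate we may translate $x$ to $0$.
Write $(a'(p),s'(p))=\Theta^x(\tau_J^x(p))$.
Then
$$S^{-1}b(p)=a\cdot\Delta_{e^{-s}}\!\left(a^{-1}a'(p)\right)\cdot\Delta_{e^{s'(p)-s}}\!\left(a'(p)^{-1}p\right).$$
The map $\Theta^x-\theta(x)$ is a polynomial with uniformly bounded coefficients, because $\varphi$ is $1$-Lipschitz.
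The oscillation of $\tau_J^x$ and each of its derivatives are $O(1/N)$.
Hence $a'-a$ and $s'-s$ are $O(1/N)$ in every $C^l$-norm on $B(0,5)$.
Since $0<e^{-s}\leq1$, it follows that $S^{-1}b$ tends to the inclusion of $B(x,5)$ in $C^\infty$ as $N\to\infty$, \textit{uniformly in $x$, $J$ and $\varphi$}.

We now make $b$ contact by Gray's argument \cite[Theorem 2.2.2]{Geiges}.
Put
$$\alpha_1=\frac{b^*\alpha}{(b^*\alpha)(\partial_z)},\qquad\alpha_\sigma=(1-\sigma)\alpha+\sigma\alpha_1.$$
The form $\alpha_1$ does not change if $b$ is replaced by $S^{-1}b$, so it is close to $\alpha$ for large $N$.
Let $X_\sigma\in\ker\alpha_\sigma$ be the vector field for which $\iota_{X_\sigma}d\alpha_\sigma+\alpha_1-\alpha$ vanishes on $\ker\alpha_\sigma$, and let $\psi_\sigma$ be its flow.
Then $\beta_J^x=b\circ\psi_1$ is a contact map.
Note that $X_\sigma(p)$ depends only on the germ of $b$ at $p$.

By the uniform convergence above, we can fix $N$, depending only on $n$, such that the following holds for all $x$, $J$ and $\varphi$.
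\begin{itemize}
\item The flow $\psi_\sigma$ is defined on $B(x,4)$ and moves points by less than $1/10$.
\item The map $E=S^{-1}\beta_J^x$ is a contact embedding of $B(x,4)$ that moves points by less than $1/10$, and its image contains $B(x,3)$.
\item The inverse $E^{-1}$ at most doubles the length of horizontal curves in $B(x,3)$.
\end{itemize}

Replacing $\varphi$ by $\sigma\varphi$, $\sigma\in[0,1]$, joins the inclusion to $\beta_J^x$ through contact embeddings.
By \ref{C1} we can therefore choose $\hat\beta_J^x\in\Cont_0(M,\xi)$ that agrees with $\beta_J^x$ on $B(x,3)$.

\textit{Step 3: Local words.}
Put
$$R=4\Lambda,\quad\rho=10+\log R,\quad D=C_0+R(C_0+3),\quad L=\rho+3+D,$$
and $\kappa=(100\Lambda L)^{-1}$, $C=2\Lambda+1$.
After composing the chart with a dilation we may assume that $r=L$, so that $\delta\leq(100\Lambda)^{-1}$.
We apply Step 2 to
$$\varphi(p)=\max\bigl\{0,\ \min\{\log R,\ \log R+5-d(p,A)\}\bigr\}.$$
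For $x\in N_{\rho+3}(A)$ define the \textit{letters} $f_J^x$ and the \textit{word} $w^x$ by
$$f_J^x=(\hat\beta_J^x)^{-1}\,h\,\hat\beta_J^x\in G,\qquad w^x=\Pi\left(J\mapsto f_J^x\right)\in G.$$

Let $S$, $s$ and $E$ belong to $x$ and $J$ as in Step 2.
By \eqref{eq_range} we have
\begin{equation}\label{eq_reach}
S(B(x,3))\subset B(x,D)\subset N_L(A).
\end{equation}
Hence $S^{-1}hS$ is $\delta e^{-s}$-small on $B(x,3)$.
For $p\in B(x,2)$, a shortest curve from $E(p)$ to $S^{-1}h^{\pm1}S(E(p))$ stays in $B(x,3)$.
Its image under $E^{-1}$ starts at $p$ and has length at most $2\delta e^{-s}$.
Thus $f_J^x$ is $2\delta e^{-s}$-small on $B(x,2)$.

Since $2\Lambda\delta\leq1/50$, all intermediate points in the evaluation of $(w^x)^{\pm1}$ at a point $p\in B(x,1)$ lie in $B(p,1/10)$.
Adding up the displacements shows that
\begin{equation}\label{eq_small}
w^x\text{ is }2\Lambda\delta e^{-s_x}\text{-small on }B(x,1),\qquad\text{where }s_x=\inf_{B(x,5)}\varphi\geq0.
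\end{equation}

\textit{Step 4: Gluing.}
We claim that
\begin{equation}\label{eq_glue}
w^x(p)=w^p(p)\qquad\text{for }x,p\in N_{\rho+3}(A)\text{ with }d(x,p)<1.
\end{equation}
Consider the letters of both words.
Call two of them equivalent if the corresponding maps $b$ agree on $B(p,1)$.
In that case the corresponding maps $\beta$ agree on $B(p,1/2)$, by the locality of $X_\sigma$.
A letter $f$ is characterised by $\hat\beta\circ f^{\pm1}=h^{\pm1}\circ\hat\beta$, and $f^{\pm1}$ maps $B(p,1/10)$ into $B(p,1/2)$.
So equivalent letters agree on $B(p,1/10)$, and so do their inverses.
It therefore suffices to show that $w^x$ and $w^p$ represent the same element of the free group on the equivalence classes of letters.

Call the colour $i$ active if $P_i$ meets $B(p,4)$.
For an active colour we have $a_i^x=a_i^p$ and $\chi_i^x=\chi_i^p$.
For an inactive colour, $\chi_i^x$ and $\chi_i^p$ vanish on $B(p,1)$.
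By \eqref{eq_left} we may then restrict both products to $J_i=0$.

Some colour $i_0$ has a point in $B(p,1)$, so that $\chi_{i_0}^x=\chi_{i_0}^p=1$ on $B(p,1)$.
By \eqref{eq_right} we may also restrict both products to $J_{i_0}=N$.

For the remaining indices $J$ we have $\tau_J^x=\tau_J^p$.
The components of this map at the inactive colours equal $0$, and its component at $i_0$ equals $1$.
For such values of $t$, the recursion \eqref{eq_theta} involves neither the inactive colours nor the initial value $\theta_0$.
Hence $b_J^x=b_J^p$ for all remaining $J$, which proves \eqref{eq_glue}.

\textit{Step 5: Conclusion.}
For $p\in N_{\rho+3}(A)$ put $k(p)=h^{-1}(w^p(p))$.
If $d(p,A)>\rho$, then $\varphi$ vanishes on $B(p,5)$.
All maps $b_J^p$ and $\beta_J^p$ are then the identity, all letters agree with $h$ on $B(p,2)$, and $k(p)=p$.
We extend $k$ by the identity to $M$.

By \eqref{eq_glue}, $k$ agrees with $h^{-1}w^x\in G$ on $B(x,1)$ for every $x\in N_\rho(A)$.
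In particular $k$ is continuous.
By \eqref{eq_small} it moves points by at most $C\delta<1/2$.
If $k(p)=k(p')$ with $p\neq p'$, then one of the two points, say $p$, lies in $N_\rho(A)$, and $p'\in B(p,1)$.
This contradicts the injectivity of $h^{-1}w^p$.
So $k$ is injective, and it is a homeomorphism of $M$ by invariance of domain.
Lemma \ref{lem_local} gives $k\in G$, and (a) holds.

For $x\in A$ we have $s_x=\log R$ and $hk=w^x$ on $B(x,1)$.
Since $2\Lambda\delta/R=\delta/2$, (b) follows from \eqref{eq_small}.

Finally, suppose that $h$ is the identity on $B(p,L)$, where we may assume $p\in N_\rho(A)$.
By \eqref{eq_reach} every letter $f_J^p$ is the identity on $B(p,2)$.
Thus $k(p)=p$, which is (c).
\end{proof}

\subsection{Cutting off}

\begin{proposition}\label{prop_cutoff}
Let $A$ be a compact subset of a chart, let $0<\delta\leq\kappa\ell$, and let $h\in G$ be $\delta$-small on $N_{2\ell}(A)$.
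Then there is $g\in G$, supported in $N_{2\ell}(A)$ and $2C\delta$-small there, such that $hg$ is the identity on $A$.
Moreover, $g(p)=p$ whenever $h$ is the identity on $B(p,2\ell)$.
\end{proposition}

\begin{proof}
For $j\geq-1$ put $\ell_j=2^{-j}\ell$ and $A_j=N_{\ell_j}(A)$, so that $N_{\ell_j}(A_j)\subset A_{j-1}$ for $j\geq0$.
Starting from $h_0=h$, we construct $h_j\in G$ that is $2^{-j}\delta$-small on $A_{j-1}$.
Given $h_j$, apply Lemma \ref{lem_halving} to the set $A_j$ with $r=\ell_j$.
This gives $k_j\in G$, supported in $A_{j-1}$ and $C2^{-j}\delta$-small there, and we put $h_{j+1}=h_jk_j$.

The maps $h_j$ and $h_{j+1}$ agree outside $A_{j-1}$.
For $p\in A_{j-1}$ we have $k_j(p)\in A_{j-1}$, and therefore
$$d(h_{j+1}(p),h_j(p))\leq d(h_jk_j(p),k_j(p))+d(k_j(p),p)+d(p,h_j(p))\leq(C+2)2^{-j}\delta.$$
So the maps $h_j$ converge uniformly.
Their inverses converge uniformly as well, since $h_{j+1}^{-1}=k_j^{-1}h_j^{-1}$.
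The limit $h_\infty$ thus lies in $G$, and it is the identity on $A$.
The element $g=h^{-1}h_\infty=\lim_j k_0\cdots k_j$ is supported in $A_{-1}$ and moves points by at most $\sum_jC2^{-j}\delta=2C\delta$.

If $h_j$ is the identity on $B(p,2\ell_j)$, then $k_j$ and $h_{j+1}$ are the identity on $B(p,\ell_j)=B(p,2\ell_{j+1})$ by Lemma \ref{lem_halving}(c).
The last assertion follows by induction.
\end{proof}

\begin{proposition}\label{prop_cover}
Let $U_1,\dots,U_q$ be an open cover of $M$ such that each $U_i$ lies in a chart.
Then $G(U_q)\cdots G(U_1)$ is a neighbourhood of the identity in $G$.
\end{proposition}

\begin{proof}
Choose compact sets $K_i\subset U_i$ that cover $M$, and write $K_i(t)$ for the closed $t$-neighbourhood of $K_i$ with respect to $d_M$.
Choose $\eta>0$ such that $A_i:=K_i(q\eta)\subset U_i$ for all $i$.
Then choose $\ell>0$ so small that, in the chart containing $U_i$, we have $N_{2\ell}(A_i)\subset U_i$ and all balls $B(p,2\ell)$ with $p\in N_{2\ell}(A_i)$ have $d_M$-diameter less than $\eta$.

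Let $h_0=h\in G$ and define $h_i=h_{i-1}g_i$, where $g_i\in G(U_i)$ is obtained by applying Proposition \ref{prop_cutoff} to $h_{i-1}$ and $A_i$.
By the estimate in that proposition, $g_i$ and $h_i$ can be made arbitrarily close to the identity by taking $h_{i-1}$ close to the identity.
So all $q$ steps can be carried out for $h$ in a suitable neighbourhood of the identity.

We show by induction that $h_i$ is the identity on $K_j((q-i)\eta)$ for all $j\leq i$.
For $j=i$ this holds by construction.
Let $j<i$ and $p\in K_j((q-i)\eta)$.
By induction $h_{i-1}$ is the identity on the $d_M$-ball of radius $\eta$ about $p$.
Either $p\notin N_{2\ell}(A_i)$, or this ball contains $B(p,2\ell)$.
In both cases $g_i(p)=p$, and hence $h_i(p)=p$.

It follows that $h_q=\id$, that is, $h=g_q^{-1}\cdots g_1^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main} and Theorem \ref{thm_steinhaus}}

Let $W\subset G$ be symmetric, with $G=\bigcup_{i\geq1}\gamma_iW$ for some $\gamma_i\in G$.
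By Baire's theorem the closure $\overline W$ has non-empty interior.
Hence $\overline{W^2}\supset\overline W\,\overline W^{-1}$ is a neighbourhood of the identity.
Fix $\varepsilon>0$ such that $\overline{W^2}$ contains all $g\in G$ with $\max_pd_M(g(p),p)<\varepsilon$.
The next two lemmas follow the argument of \cite{Rosendal,Mann}.

\begin{lemma}\label{lem_diagonal}
Every multiball $V$ has a reduction $V'$ such that each $f\in G(V')$ agrees on $V'$ with an element of $W^2$ that is the identity outside $V$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint reductions $V_1,V_2,\dots$ of $V$ whose balls have radii tending to zero.
We claim that there is an index $i$ such that each $f\in G(V_i)$ agrees on $V_i$ with an element of $\gamma_iW$ that is the identity outside $V$.

Otherwise choose a counterexample $f_i\in G(V_i)$ for every $i$.
The product $\prod_if_i$ converges in $G$, is the identity outside $V$, and agrees with $f_i$ on $V_i$.
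It lies in $\gamma_iW$ for some $i$, which is a contradiction.

Let $V'=V_i$ for an index as in the claim.
Given $f\in G(V')$, let $u,u_0\in\gamma_iW$ be elements provided by the claim for $f$ and for $\id$.
Then $u_0^{-1}u\in W^2$ has the required properties.
\end{proof}

\begin{lemma}\label{lem_twelve}
If all balls of the multiball $V$ have $d_M$-diameter less than $\varepsilon$, then $G(V)\subset W^{12}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_diagonal} to $V$, and then to the resulting $V'$, to obtain $V''\subset V'\subset V$.
Let $a,b\in G(V'')$.
There is $a'\in W^2$ that agrees with $a$ on $V'$.
There is also $b'\in W^2$ that agrees with $b$ on $V''$ and is the identity outside $V'$.

Both $a'$ and $b'$ preserve $V'$, and $b'$ is the identity outside $V'$, so $[a',b']=[a,b']$.
Both $a$ and $b'$ preserve $V''$, and $a$ is the identity outside $V''$, so $[a,b']=[a,b]$.
Hence $[a,b]\in W^8$, and Lemma \ref{lem_commutator} gives $G(V'')\subset W^8$.

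Now let $f\in G(V)$ have support $K$.
By \ref{C3} some $c\in G(V)$ maps $K$ into $V''$.
As $c$ preserves each ball of $V$, it lies in $\overline{W^2}$.
Mapping $K$ into $V''$ is an open condition, so some $u\in W^2$ satisfies it.
Then $ufu^{-1}\in G(V'')\subset W^8$, and $f\in W^{12}$.
\end{proof}

Choose compact sets $Z_1,\dots,Z_l$ that cover $M$ and each lie in a chart.
This choice does not depend on $W$ or $G$.
For $r>0$, $1\leq j\leq l$ and $1\leq i\leq m$, work in the chart containing $Z_j$ and let $V_{j,i}$ be the union of those balls
$$B(\Delta_r(a),r),\qquad a\in P_i,$$
that meet $Z_j$.
These $lm$ multiballs cover $M$, and for small $r$ all their balls have $d_M$-diameter less than $\varepsilon$.
By Proposition \ref{prop_cover} and Lemma \ref{lem_twelve}, the set $W^{12lm}$ is a neighbourhood of the identity.
So $G$ is Steinhaus with exponent $12lm$, and Theorem \ref{thm_RS} gives automatic continuity.
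This proves Theorem \ref{thm_steinhaus}, and with it Theorem \ref{thm_main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The identity map from $G$ to $G$ with a second Polish group topology is continuous.
It is a homeomorphism by the open mapping theorem for Polish groups, which proves (i).
A subgroup $W$ of countable index is symmetric and countably syndetic, and $W^\nu=W$, which proves (ii).
For (iii), apply Theorem \ref{thm_steinhaus} with target the homeomorphism group of the space, or the unitary group with the strong operator topology.
Both are separable.
\end{proof}

\end{document}
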